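# A Lyapunov-function proof of the Beale–Kato–Majda criterion for magnetohydrodynamics with zero viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Zhou proved that a smooth solution of the inviscid, resistive MHD equations in $\mathbb R^2$ or $\mathbb R^3$ stays smooth as long as the vorticity is in $L^1_t(\mathrm{BMO})$. We give a short, elementary proof. The quantity
$$F=\big(1+\|(u,h)\|_{H^3}^2\big)^{1/7}+K\|(u,h)\|_{H^1}^2$$
satisfies $F'\le C\|\nabla u\|_\infty F$, just as a Sobolev norm does for the Euler equations. The criterion then follows as it does for Euler.

## 1. Introduction

Let $n\in\{2,3\}$ and $\nu>0$. On $\mathbb R^n$ consider
$$
\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla P&=h\cdot\nabla h,\\
\partial_th+u\cdot\nabla h&=h\cdot\nabla u+\nu\Delta h,\qquad \nabla\cdot u=\nabla\cdot h=0,
\end{aligned}\tag{1}
$$
where $P=p+\frac12|h|^2$. Write $w=(u,h)$, $w_0=w(0)$ and $\omega=\nabla\times u$. An *$H^s$ solution on $[0,T)$* is a solution with $w\in C([0,T);H^s)$ and $h\in L^2_{\rm loc}([0,T);H^{s+1})$.

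As in [LZ], we take the standard local theory as known. For $s\ge3$, divergence-free $H^s$ data have a unique local $H^s$ solution, whose lifespan is bounded below in terms of $\|w_0\|_{H^s}$. See [ST] and [MB, Ch. 3] for the method, and [JX, §2.2] for this system. We use this only to pass from a bound to continuation.

**Theorem 1** (Lei–Zhou [LZ, Theorem 1.1]). *Let $s\ge3$ be real, let $T<\infty$, and let $w$ be an $H^s$ solution of (1) on $[0,T)$. If*
$$\int_0^T\|\omega(t)\|_{\rm BMO}\,dt<\infty,$$
*then $\sup_{t<T}\|w(t)\|_{H^s}<\infty$. Hence $w$ extends as an $H^s$ solution beyond $T$.*

### Previous results

For the Euler equations, the criterion is due to Beale, Kato and Majda [BKM] with $L^\infty$, and to Kozono and Taniuchi [KT] with BMO. Planchon [P] gave a frequency-localized form. Caflisch, Klapper and Steele [CKS] treated ideal MHD, with a hypothesis on both $\omega$ and $\nabla\times h$.

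When viscosity and resistivity are both positive, Chen, Miao and Zhang [CMZ] obtained a criterion on $\omega$ alone, later refined by Cheskidov and Dai [CD]. Lei and Zhou [LZ] removed the viscosity. Related criteria for partially viscous systems appear in [FO] and [WHW]. For Hall-MHD, Dai and Oh [DO] use a maximum principle for $|h|^2$, which needs control of a full gradient rather than a curl.

The simplest proof of Theorem 1 known to me is the original one. It has four stages.

1. Restart at a time $T_\star$ after which the integral of $\|\omega\|_{\rm BMO}$ is at most $\varepsilon$.
2. Use the logarithmic Sobolev inequality to bound the $H^1$ norm by a power $C\varepsilon$ of the running supremum of the $H^3$ norm.
3. Expand the three magnetic commutators in the $H^3$ estimate and integrate by parts term by term. Then apply a list of Gagliardo–Nirenberg inequalities, separately for $n=2$ and $n=3$, to extract $\|\nabla u\|_\infty$ from every term.
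4. Choose $\varepsilon$ to fit the resulting exponents, and use the logarithmic inequality a second time.

### What is new

For integer $k$ we use the norm $\|f\|_{H^k}^2=\sum_{|\alpha|\le k}\|\partial^\alpha f\|_2^2$. The letters $C,C_1,C_2$ denote absolute constants, and $C_s$ depends only on $s$. Put
$$X=\|w\|_{H^1}^2,\qquad Y=1+\|w\|_{H^3}^2 .$$

**Proposition 2.** *There is a constant $K=K(\nu)>0$ such that, for every $H^3$ solution of (1), the function $F=Y^{1/7}+KX$ satisfies*
$$F'\le C\|\nabla u\|_\infty F.\tag{2}$$

The point is that $\|\nabla u\|_\infty$ need not be extracted from every magnetic term. The ordinary $H^3$ estimate has a single bad term. After we take the seventh root of $Y$, the dissipation in the $H^1$ estimate absorbs it. That dissipation appears in [LZ] but is not used in their $H^3$ estimate.

This removes the restart, the small parameter, the running supremum, the term-by-term integrations by parts and the distinction between dimensions. The logarithmic inequality is used once. The only magnetic input beyond the standard energy estimates is the computation (7)–(8) below.

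Two ideas are inherited. The fact that the $H^1$ estimate involves only $\|\nabla u\|_\infty$ is in [CMZ] and [LZ]. Comparing the $H^1$ norm with a small power of the $H^3$ norm is the key observation of [LZ].

The commutator and logarithmic inequalities that we need are classical, but we prove them, so no lemma of [LZ] is assumed. The proof of Theorem 1 uses no singular integrals or Littlewood–Paley theory. Section 4, which is not needed for Theorem 1, derives a stronger criterion from (2).

## 2. Proof of Proposition 2

### The standard energy estimates

Let $L=\partial^\alpha$ with $|\alpha|\le3$, or, for an $H^s$ solution, $L=(1-\Delta)^{s/2}$. Set
$$R(f,g)=L(f\cdot\nabla g)-f\cdot\nabla Lg .$$
Apply $L$ to (1) and take the $L^2$ product with $Lw$. Since $u$ and $h$ are divergence free, the pressure and transport terms vanish, and
$$\langle h\cdot\nabla Lh,Lu\rangle+\langle h\cdot\nabla Lu,Lh\rangle=0.$$
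Thus
$$
\frac12\frac{d}{dt}\|Lw\|_2^2+\nu\|\nabla Lh\|_2^2
=\langle R(h,h)-R(u,u),Lu\rangle+\langle R(h,u)-R(u,h),Lh\rangle .\tag{3}
$$
As usual, at top order this is justified by mollifying in $x$ and using Friedrichs' lemma, since $u$ and $h$ are Lipschitz. The squared norms are locally absolutely continuous in time, and (3) holds almost everywhere.

If $\alpha=0$, then $R=0$, so $\|w(t)\|_2\le\|w_0\|_2$. If $|\alpha|=1$, then $R(f,g)=\partial^\alpha f\cdot\nabla g$. Each of the four terms in (3) is then the integral of a product of three first derivatives, at least one of them a derivative of $u$. Summing over $|\alpha|\le1$ gives
$$X'+2\nu\|\nabla h\|_{H^1}^2\le C\|\nabla u\|_\infty X.\tag{4}$$

For $1\le|\alpha|\le3$ we have
$$\|R(f,g)\|_2\le C\big(\|\nabla f\|_\infty\|\nabla g\|_{H^2}+\|\nabla g\|_\infty\|\nabla f\|_{H^2}\big).\tag{5}$$
Indeed, $R(f,g)$ is a sum of products $\partial^\beta f\,\partial^\gamma g$ with $|\beta|,|\gamma|\ge1$ and $|\beta|+|\gamma|\le4$. The bound is immediate unless $|\beta|=|\gamma|=2$. For that case, the identity
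$$\int(\partial_iv)^4=-3\int v\,(\partial_iv)^2\,\partial_i^2v$$
gives $\|\partial_iv\|_4^2\le3\|v\|_\infty\|\partial_i^2v\|_2$. Apply this to the components of $\nabla f$ and $\nabla g$. It bounds $\|\nabla^2f\|_4\|\nabla^2g\|_4$ by a constant times the geometric mean of the two products in (5), which proves (5).

Insert (5) into (3) and sum over $|\alpha|\le3$:
$$Y'+2\nu\|\nabla h\|_{H^3}^2\le C\|\nabla u\|_\infty Y+C\|\nabla h\|_\infty\|\nabla h\|_{H^2}Y^{1/2}.\tag{6}$$

### Absorbing the magnetic term

Let $a=\|\nabla h\|_{H^1}$ and $b=\|\nabla h\|_{H^3}$, so that the dissipation terms in (4) and (6) are $2\nu a^2$ and $2\nu b^2$. Since $5/3>n/2$, we have $H^{5/3}\subset L^\infty$. Interpolation between $H^1$ and $H^3$, which is Hölder's inequality on the Fourier side, gives
$$\|\nabla h\|_\infty\le C\|\nabla h\|_{H^{5/3}}\le Ca^{2/3}b^{1/3},\qquad \|\nabla h\|_{H^2}\le Ca^{1/2}b^{1/2}.\tag{7}$$
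By Young's inequality with exponents $12/5$ and $12/7$, the last term of (6) is at most
$$Cb^{5/6}a^{7/6}Y^{1/2}\le2\nu b^2+C_1\nu^{-5/7}a^2Y^{6/7}.\tag{8}$$
Cancel $2\nu b^2$ in (6) and divide by $7Y^{6/7}$. With $K=C_1\nu^{-12/7}$, this yields
$$(Y^{1/7})'\le C\|\nabla u\|_\infty Y^{1/7}+K\nu a^2 .$$
Adding $K$ times (4) gives (2). ∎

## 3. Proof of Theorem 1

From here on the argument is the same as for the Euler equations. We first prove the logarithmic inequality of [BKM, KT] directly from the definition
$$\|f\|_{\rm BMO}=\sup_B\frac1{|B|}\int_B|f-f_B|,$$
where $B$ ranges over balls and $f_B$ is the mean of $f$ on $B$.

**Lemma 3.** *If $u\in H^3(\mathbb R^n)$ is divergence free, then*
$$\|\nabla u\|_\infty\le C\Big(1+\|u\|_2+\|\omega\|_{\rm BMO}\log\big(1+\|u\|_{H^3}^2\big)\Big).$$

*Proof.* Let $\phi(x)=\phi_0(|x|)$ be smooth and supported in the unit ball, with $\int\phi=1$. Put $\psi(x)=\int_{|x|}^\infty\tau\phi_0(\tau)\,d\tau$. Then $\nabla\psi=-x\phi$, and $\psi$ is smooth and supported in the unit ball.

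With the notation $f_r=r^{-n}f(\cdot/r)$, we have
$$\partial_r\phi_r=-r^{-1}\big(\nabla\cdot(x\phi)\big)_r=r\Delta(\psi_r).$$
Therefore
$$\nabla u=\phi*\nabla u-\int_0^1 r\,\psi_r*\Delta\nabla u\,dr .$$
The first term is bounded by $\|\nabla\phi\|_2\|u\|_2$. We bound the integrand in two ways.

First, by Cauchy–Schwarz it is at most $Cr^{1-n/2}\|u\|_{H^3}\le Cr^{-1/2}\|u\|_{H^3}$.

Second, $\Delta u_i=\sum_j\partial_j\omega_{ji}$, where $\omega_{ji}=\partial_ju_i-\partial_iu_j$ is zero or, up to sign, a component of $\omega$. So the components of the integrand are
$$r^{-1}\sum_j(\partial_j\partial_k\psi)_r*\omega_{ji}.$$
Each kernel $(\partial_j\partial_k\psi)_r$ has mean zero, is supported in $B(0,r)$, and is bounded by $Cr^{-n}$. Subtracting from $\omega_{ji}$ its mean on $B(x,r)$ shows that the integrand at $x$ is at most $Cr^{-1}\|\omega\|_{\rm BMO}$.

Use the first bound for $r<(1+\|u\|_{H^3}^2)^{-1}$ and the second for the remaining $r$. ∎

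**The $H^3$ bound.** We have $F\ge1$, $\log Y\le7\log F$ and $\|u\|_2\le\|w_0\|_2$. Proposition 2 and Lemma 3 therefore give
$$(\log F)'\le C(1+\|w_0\|_2)+C\|\omega\|_{\rm BMO}\log F .$$
By Gronwall's inequality, for all $t<T$,
$$\log F(t)\le\Big(\log F(0)+CT(1+\|w_0\|_2)\Big)\exp\Big(C\int_0^T\|\omega\|_{\rm BMO}\,d\tau\Big).$$
So $Y\le F^7$ is bounded on $[0,T)$. This proves the theorem for $s=3$.

**Real $s>3$.** Take $L=(1-\Delta)^{s/2}$ and write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. By the mean value theorem,
$$|\langle\xi\rangle^s-\langle\eta\rangle^s|\le C_s|\xi-\eta|\big(\langle\xi-\eta\rangle^{s-1}+\langle\eta\rangle^{s-1}\big).$$
Hence
$$|\widehat{R(f,g)}(\xi)|\le C_s\int\big(\langle\xi-\eta\rangle^{s-1}+\langle\eta\rangle^{s-1}\big)\,|\widehat{\nabla f}(\xi-\eta)|\,|\widehat{\nabla g}(\eta)|\,d\eta .$$
Since $n\le3$, Cauchy–Schwarz gives $\|\widehat{\nabla f}\|_1\le C\|f\|_{H^3}$. Young's convolution inequality then yields
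$$\|R(f,g)\|_2\le C_s\big(\|Lf\|_2\|g\|_{H^3}+\|f\|_{H^3}\|Lg\|_2\big).$$
By (3),
$$\frac d{dt}\|Lw\|_2^2\le C_sY^{1/2}\|Lw\|_2^2.$$
As $Y$ is bounded on $[0,T)$, so is $\|w\|_{H^s}$. The local theory, applied at a time close to $T$, continues the solution beyond $T$. ∎

## 4. A stronger criterion

Inequality (2) makes no assumption on the vorticity, so it can be combined with other bounds for $\|\nabla u\|_\infty$. Let $f=S_0f+\sum_{j\ge0}\Delta_jf$ be a fixed Littlewood–Paley decomposition, with $\Delta_j$ localized to $|\xi|\sim2^j$.

**Corollary 4.** *There is $\delta>0$, independent of $\nu$, $s$, $T$ and the data, such that the conclusion of Theorem 1 holds when its hypothesis on $\omega$ is replaced by*
$$\liminf_{N\to\infty}\frac1N\sum_{j=0}^{N-1}\int_0^T\|\Delta_j\omega\|_\infty\,dt<\delta.\tag{9}$$

*Proof.* Bernstein's inequalities [BCD, §2.1] and the identity $\Delta u_i=\sum_k\partial_k\omega_{ki}$ give
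$$\|S_0\nabla u\|_\infty\le C\|u\|_2,\qquad\|\Delta_j\nabla u\|_\infty\le C\min\big\{\|\Delta_j\omega\|_\infty,\ 2^{-j/2}\|u\|_{H^3}\big\}.$$
By the last step of Section 3, it suffices to show that $Y$ is bounded. Suppose it is not. For each large $N$, let $t_N<T$ be the first time at which $Y=2^N$. On $[0,t_N]$,
$$\|\nabla u\|_\infty\le C(1+\|w_0\|_2)+C\sum_{j=0}^{N-1}\|\Delta_j\omega\|_\infty .$$
Integrating (2) gives
$$\frac{N\log2}7\le\log F(t_N)\le\log F(0)+CT(1+\|w_0\|_2)+C_2\sum_{j=0}^{N-1}\int_0^T\|\Delta_j\omega\|_\infty\,dt .$$
Divide by $N$ and let $N\to\infty$. This contradicts (9) with $\delta=(\log2)/(7C_2)$. ∎

For fixed $\varepsilon>0$ we have $\int_0^{T-\varepsilon}\|\Delta_j\omega\|_\infty\,dt=O(2^{-j/2})$. So the left side of (9) is at most
$$\lim_{\varepsilon\to0}\ \sup_j\int_{T-\varepsilon}^T\|\Delta_j\omega\|_\infty\,dt .$$
Smallness of this quantity is the hypothesis that [CMZ] use for the fully viscous system. Thus, for $s\ge3$ and up to the value of the absolute constant, their criterion holds with zero viscosity. In particular, $\omega\in L^1(0,T;\dot B^0_{\infty,\infty})$ suffices; I claim no priority for that special case.

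Finally, a viscous term $\mu\Delta u$ with $\mu\ge0$ only adds a nonnegative term to the left side of (3). All the estimates above therefore hold for that system too, with constants independent of $\mu$.
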